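# The overdamped limit of Lennard-Jones fluids, uniformly in volume and time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study generalized stochastic Hamiltonian systems of particles with pair interactions of Lennard-Jones type, at arbitrary temperature and density. For local observables we prove the overdamped limit with the optimal rates, $\varepsilon$ for the semigroups and $\varepsilon^2$ for equilibrium time correlations. The constants are independent of the number of particles and grow only logarithmically in time. In dimension $d\ge2$ we show that a tagged particle has strictly positive self-diffusivity at every friction. Finally, in infinite volume the overdamped limit of its mean square displacement is uniform over all time scales. In particular, the self-diffusion coefficient converges to that of the interacting Brownian particles. No mixing, convexity or uniqueness of the Gibbs state is assumed.

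## 1 Introduction

Consider $N$ particles in a periodic box of side length $\ell$, with potential energy $\Phi_1$ and kinetic energy $\Phi_2$. With friction $1/\varepsilon$ and time accelerated by the same factor, they solve the generalized stochastic Hamiltonian system
$$
dX_t=\tfrac1\varepsilon\nabla\Phi_2(V_t)\,dt,\qquad
dV_t=-\tfrac1\varepsilon\nabla\Phi_1(X_t)\,dt-\tfrac1{\varepsilon^2}\nabla\Phi_2(V_t)\,dt+\tfrac{\sqrt2}{\varepsilon}\,dB_t. \tag{1.1}
$$
For $\Phi_2=|v|^2/2$ this is the Langevin equation. Grothaus and Nonnenmacher [GN] proved, for a large class of singular potentials on Euclidean space, that the positions converge in law as $\varepsilon\to0$ to the solution of
$$
dX_t=-\nabla\Phi_1(X_t)\,dt+\sqrt2\,dB_t. \tag{1.2}
$$
We refer to (1.2) as the case $\varepsilon=0$.

That theorem fixes the number of particles and the time interval. A fluid, however, is described by $N\to\infty$ at fixed density, and its transport coefficients by $t\to\infty$. The purpose of this paper is to justify the overdamped approximation in both limits. The obstacle is that $\nabla^2\Phi_1$ is unbounded below, and a large system always contains places where it is very negative.

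The paper is organized as follows. Section 2 contains the assumptions and the basic facts on the generators. In Section 3 we bound the second derivatives of the limit semigroup independently of the volume. Section 4 derives convergence of the semigroups and convergence in law. Section 5 bounds the self-diffusivity from below by means of divergence-free fields. Section 6 studies these fields in infinite volume, and Section 7 contains the final result.

Let $T^\varepsilon_t$ be the transition semigroups. Let $m^\varepsilon(t)$ be the equilibrium mean square displacement of one particle in a fixed direction. The main results are the following.

- For local observables $g$,
$$\|T_t^\varepsilon g-T_t^0g\|_{L^2}^2\le C_g\,\varepsilon^2\log^b(2+t),$$
with $C_g$ independent of $N$ and $\ell$. The same bound holds for the error in the time correlations. For the Lennard-Jones potential $b=7/6$. See Theorem 4.1.
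- For $d\ge2$, every $\varepsilon$ and $t\ge C\varepsilon^2$, we have $m^\varepsilon(t)\ge ct/(1+\varepsilon^2)$, uniformly in $N$. See Theorem 5.3.
- For $d\ge2$, in the thermodynamic limit,
$$\sup_{t\ge0}\frac{|m^\varepsilon(t)-m^0(t)|}{1+t}\longrightarrow0\qquad(\varepsilon\to0).$$
Thus the limits $\varepsilon\to0$ and $t\to\infty$ commute for the self-diffusion coefficient. See Theorem 7.1.

We compare these with earlier work. The overdamped limit for continuous forces is proved in [RXZ], and singular forces at fixed $N$ are treated in [GN, DNT]. Blassel [Bl] obtains rates for globally Lipschitz forces, with constants that grow at least exponentially in time. The thermodynamic limit of Langevin dynamics was constructed by Conrad and Grothaus [CG11].

For tagged particles, invariance principles are known for interacting Brownian particles [GP, CFG] and for interacting Ornstein–Uhlenbeck particles [Be]. Osada [Os] proved positivity of the overdamped self-diffusion coefficient by a percolation argument. The high-friction limit of the diffusion coefficient of one particle in a smooth periodic potential is studied in [HP]. To our knowledge, none of the three statements above was known for fluids with singular interactions.

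Like [GN], we work in equilibrium or with square integrable initial densities. Theorem 7.1 has no rate, and it takes $N\to\infty$ before $t\to\infty$.

## 2 Assumptions and m-dissipativity of the generators

**Assumption 2.1.** The pair potential $\phi\in C^\infty(\mathbb R^d\setminus\{0\})$ is even. There are $p>d$, $\alpha\in(0,1]$ and $c_0>0$ such that:

- $(\Phi_11)$ For $0<|x|\le1$ and $j=0,1,2$, we have $\phi(x)\ge c_0|x|^{-p}-C$ and $|\nabla^j\phi(x)|\le C|x|^{-p-j}$.
- $(\Phi_12)$ For every $j\ge0$, $\nabla^j\phi(x)=O(|x|^{-d-4\alpha})$ at infinity.

**Assumption 2.2.** $(\Phi_21)$ The function $\kappa\in C^\infty(\mathbb R^d)$ is radial and $0<\nabla^2\kappa\le C$.

The inverse temperature is absorbed in $\phi$. Every positive multiple of $|x|^{-12}-|x|^{-6}$ is admissible for $d\le5$. So are the classical and the relativistic kinetic energies. We put $b=1+2/p$.

Let $\mathbb T=(\mathbb R/\ell\mathbb Z)^d$. Write $|x|$ for the distance to $0$, and $[x]=1+|x|$. The periodization $\phi_\ell=\sum_{n\in\mathbb Z^d}\phi(\cdot+\ell n)$ satisfies the bounds of Assumption 2.1 uniformly in large $\ell$. Set
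$$\Phi_1(x)=\sum_{i<j}\phi_\ell(x_i-x_j),\qquad \Phi_2(v)=\sum_i\kappa(v_i),\qquad \Omega=\{x\in\mathbb T^N:x_i\ne x_j\text{ for }i\neq j\}.$$
Let $\mu$ and $\pi$ be the probability measures proportional to $e^{-\Phi_1}dx$ and $e^{-\Phi_2}dv$.

Fix $\rho\ge1$. Throughout, $\rho^{-1}\le N/\ell^d\le\rho$ and $\ell\ge\ell_0$, with $\ell_0$ sufficiently large. **The constants $c,C,\ell_0$ depend only on $d,\phi,\kappa,\rho$.** Constants $C_N$ may depend on the system.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mu\otimes\pi)$, and $\|\cdot\|_q$ for the $L^q$ norm. Matrices carry the Hilbert–Schmidt norm. A *field* is a map $J=(J_1,\dots,J_N):\Omega\to\mathbb R^{dN}$, and
$$\nabla^*J=-\operatorname{div}J+\nabla\Phi_1\cdot J.$$
The operator $\nabla_v^*$ is defined in the same way with $\Phi_2$. Under $\pi$ the velocity has covariance $\sigma^2I$. By log-concavity [Bo] and tensorization, $\pi$ satisfies a Poincaré inequality with a constant independent of $N$.

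We use the *Ruelle bound* for periodic canonical ensembles [CG11, Section 3]. It holds for potentials that are bounded below, bounded away from the origin, $O(|x|^{-d-\delta})$ at infinity for some $\delta>0$, and diverge faster than $|x|^{-d}$ at the origin. It states that there is $C_R$ such that, for $\ell\ge\ell_0$ and at most $\rho\ell^d$ particles, the correlation functions satisfy $k^{(n)}\le C_R^n$ for all $n$. Consequently,
$$\mathbb E\exp\Big(\sum_jh(x_j)\Big)\le\exp\Big(C_R\int(e^h-1)\Big),\qquad h\ge0. \tag{2.1}$$

Let $\nu$ be the Gibbs measure of the $N-1$ particles $\gamma=\{x_2,\dots,x_N\}$ alone, and let $W(y)=\sum_{x\in\gamma}\phi_\ell(y-x)$. Then
$$d\mu=(z\ell^d)^{-1}e^{-W(x_1)}\,dx_1\,d\nu,\qquad z=\mathbb E_\nu e^{-W(0)}. \tag{2.2}$$

**Lemma 2.3.** *We have $c\le z\le C$. For $n=2,3$, the correlation functions of $\mu$ satisfy $k^{(n)}(y_1,\dots,y_n)\le Ce^{-\phi_\ell(y_1-y_2)}$.*

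*Proof.* The upper bound on $z$ follows from (2.1). For the lower bound, remove from $\mathbb T$ balls of a fixed small radius around $\gamma$, of total volume at most $\ell^d/2$. On the remainder, the average of $W_+$ is at most $C$. Now use Jensen's inequality and translation invariance.

For the last assertion use (2.2) with $x_1=y_1$. Bound $e^{-W(y_1)}$ by $Ce^{-\phi_\ell(y_1-y_2)}\prod(1+h(x))$, where $h=e^{(\phi_\ell)_-(y_1-\cdot)}-1$ and the product runs over the particles other than $y_1,\dots,y_n$. Expand the product and apply the Ruelle bound for $\nu$. ∎

The generator of (1.1) is $L_\varepsilon=S+A$, with symmetric and antisymmetric parts
$$S=-\varepsilon^{-2}\nabla_v^*\nabla_v,\qquad A=\varepsilon^{-1}(\nabla\Phi_2\cdot\nabla_x-\nabla\Phi_1\cdot\nabla_v).$$
The next lemma is the cutoff argument of [HN].

**Lemma 2.4.** *The operators $S\pm A$ are essentially m-dissipative on $C_c^\infty(\Omega\times\mathbb R^{dN})$. Their closures $L_\varepsilon,L_\varepsilon^*$ are mutually adjoint and have the maximal distributional domains. For $w\in D(L_\varepsilon)$,*
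$$-(L_\varepsilon w,w)=\varepsilon^{-2}\|\nabla_vw\|^2.$$

*Proof.* Suppose $w\in L^2$ and $(1-S\pm A)w=0$ in distributions. Then $w$ is smooth by Hörmander's theorem. Let $\zeta_n$ be a smooth cutoff function of $(\Phi_1+\Phi_2)/n$. It has compact support and $A\zeta_n=0$. Since $|\nabla\kappa|^2\le C(\kappa-\min\kappa)$, we have $|\nabla_v\zeta_n|^2\le C_N/n$.

Testing with $\zeta_n^2w$ gives $\|\zeta_nw\|\le\varepsilon^{-1}\|w\nabla_v\zeta_n\|\to0$. Hence $w=0$. The other statements follow by duality and closure. ∎

Let $L_0=-\nabla^*\nabla$ be the Friedrichs extension from $C_c^\infty(\Omega)$. Cutting off near collisions shows that its form domain is $H^1(\mu)$. As in [CG10, GN], the semigroups $T_t^\varepsilon=e^{tL_\varepsilon}$, $\varepsilon\ge0$, are those of the conservative diffusions (1.1) and (1.2). These start in equilibrium unless stated otherwise.

**Definition 2.5.** An *observable* is a function $g=a\cdot x_1+\tilde g$, where $a\in\mathbb R^d$, $\tilde g\in H^1(\mu)\cap L^4(\mu)$, and $x_1$ is lifted to $\mathbb R^d$. Fix a centre $o$, either $o=0$ or $o=x_1$. Put
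$$|||g|||^2=|a|^2+\|\tilde g\|_4^2+\int\sum_i[x_i-o]^{2\alpha}|\nabla_ig|^2\,d\mu,\qquad m_g^\varepsilon(t)=\mathbb E\big(g(X_t)-g(X_0)\big)^2.$$

The norm is bounded uniformly in $N$ for $a\cdot x_1$, for $\sum_if(x_i)$ and for $\sum_if(x_i-x_1)$, where $f\in C_c^\infty$. The semigroups act on observables by
$$T_t^\varepsilon g=a\cdot x_1+T_t^\varepsilon\tilde g+\int_0^tT_s^\varepsilon L_\varepsilon(a\cdot x_1)\,ds.$$

We also use the forward and backward martingales of [LZ]. For $\varepsilon>0$ and smooth $f$ with $f,Sf,Af\in L^2$, write $f_s=f(X_s,V_s)$ and
$$M^f=f_t-f_0-\int_0^t(L_\varepsilon f)_s\,ds,\qquad \hat M^f=f_0-f_t-\int_0^t(L^*_\varepsilon f)_s\,ds.$$
These are terminal values of martingales of the process and of its time reversal, respectively. Thus
$$M^f+\hat M^f=-2\int_0^t(Sf)_s\,ds,\qquad \mathbb EM^fM^{f'}=\mathbb E\hat M^f\hat M^{f'}=\frac{2t}{\varepsilon^2}(\nabla_vf,\nabla_vf'). \tag{2.3}$$

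**Lemma 2.6.** *For every $\varepsilon\ge0$,*
$$m_g^\varepsilon(t)\le2t\|\nabla g\|^2,\qquad \mathbb E|g(X_t)-g(X_0)|^4\le Ct^2\|\nabla g\|_4^4.$$

*Proof.* Let $\varepsilon>0$ and $\tilde g\in C_c^\infty(\Omega)$. For $f=\varepsilon v\cdot\nabla g$ we have $-Sf=L_\varepsilon g$. Hence
$$g(X_t)-g(X_0)=\tfrac12(M^f+\hat M^f). \tag{2.4}$$
Both martingales have bracket $2\int|\nabla g|^2(X_s)\,ds$. This representation extends to all observables by density. For $\varepsilon=0$ it is the Lyons–Zheng decomposition. Now apply the Itô isometry and the Burkholder–Davis–Gundy inequality. ∎

## 3 Volume-independent estimates for the limit semigroup

Let $g$ be an observable and $u_t=T_t^0g=a\cdot x_1+\tilde u_t$. For $t>0$ this function is smooth on $\Omega$. We have
$$\tfrac d{dt}\|\nabla u_t\|^2=-2\|L_0u_t\|^2,\qquad \tfrac d{dt}\|L_0u_t\|^2=-2\|\nabla L_0u_t\|^2,$$
and $\|\nabla L_0u_t\|$ is nonincreasing. It follows that
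$$\int_0^\infty\|L_0u_s\|^2ds\le\tfrac12\|\nabla g\|^2,\qquad \int_t^\infty\|\nabla L_0u_s\|^2ds\le\tfrac12\|L_0u_t\|^2\le\frac{\|\nabla g\|^2}{4t},\qquad \|\nabla L_0u_t\|\le\frac{\|\nabla g\|}t. \tag{3.1}$$

For smooth $g$, reversibility shows that $g(X_t)-g(X_0)$ is orthogonal to $\int_0^tL_0g(X_s)\,ds$. Together with Itô's formula and density, this gives
$$m_g^0(t)=2\int_0^t(\nabla g,\nabla u_s)\,ds=2\int_0^t\|\nabla u_{s/2}\|^2\,ds. \tag{3.2}$$
In particular $m_g^0$ is concave.

Define
$$Z_i=1+\sum_{j\ne i}[x_i-x_j]^{2\alpha}|\nabla^2\phi_\ell(x_i-x_j)|.$$
Then $|\nabla^2\Phi_1(J,J)|\le2\sum_iZ_i|J_i|^2$. A single random variable controls all the $Z_i$.

**Lemma 3.1.** *Let $c_1=c_0/8$ and*
$$U=\max_{i\ne j}\Big(c_1\big(|x_i-x_j|^{-p}-1\big)-(d+1)\log[x_i-o]\Big)_+.$$
*Then*
$$\int\big(e^{4U}+e^{2U}|\nabla U|^4\big)\,d\mu\le C,\qquad Z_i\le C\big(1+U+\log[x_i-o]\big)^b.$$

*Proof.* Write $r_{ij}=|x_i-x_j|$. Considering a maximizing pair, we bound the integrand by
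$$1+C\sum_{i\ne j,\ r_{ij}<1}[x_i-o]^{-d-1}\,r_{ij}^{-4p-4}\,e^{4c_1r_{ij}^{-p}}.$$
Its expectation is bounded by Lemma 2.3 and $(\Phi_11)$. For $o=x_1$ we also use exchangeability and $\ell^d/N\le\rho$.

Let $\lambda=1+U+\log[x_i-o]$. By the definition of $U$, the distance from any $x_j$ to its nearest neighbour is at least $c(\lambda+\log[x_i-x_j])^{-1/p}$.

The particles within distance $1$ of $x_i$ are therefore $c\lambda^{-1/p}$-separated. Since $p+2>d$, they contribute at most $C\lambda^{(p+2)/p}$ to $Z_i$. A unit cube at distance $n$ contains at most $C(\lambda+\log(1+n))^{d/p}$ particles. By $(\Phi_12)$, the remaining particles contribute at most $C\lambda^{d/p}$. ∎

From now on $\chi(r)=\min\{1,(2-r)_+\}$. The functions $\chi_n=\chi(U-n)$ are Lipschitz and have compact support in $\Omega$. Set
$$E(t)=\int\sum_i[x_i-o]^{2\alpha}|\nabla_iu_t|^2\,d\mu,\qquad \mathcal Z(t)=\int\sum_iZ_i|\nabla_iu_t|^2\,d\mu.$$

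**Lemma 3.2.** *For $t>0$ we have $\int e^U|\nabla u_t|^2d\mu<\infty$. For every $K\ge1$,*
$$\mathcal Z(t)\le CK^b\|\nabla u_t\|^2+Ce^{-K}\Big(E(t)+(1+t)|||g|||^2+\|L_0u_t\|^2\Big).$$

*Proof.* Test $L_0u$ against $\tilde u\chi_n^2e^U$. This gives
$$\int\chi_n^2e^U|\nabla u|^2d\mu\le\int\chi_ne^U\big(|a|+3|\tilde u||\nabla U|\big)|\nabla u|\,d\mu+\int e^U|\tilde u||L_0u|\,d\mu.$$
By Young's and Hölder's inequalities, Lemma 3.1, and $n\to\infty$,
$$\int e^U|\nabla u|^2d\mu\le C\big(|a|^2+\|\tilde u\|_4^2+\|L_0u\|^2\big).$$
Lemma 2.6 gives $\|\tilde u_t\|_4\le\|\tilde g\|_4+C|a|\sqrt t$.

For $y\ge0$ and $\theta>0$ we have $y^b\le C_\theta(K^b+e^{-K}e^{\theta y})$. By Lemma 3.1,
$$Z_i\le CK^b+Ce^{-K}\big(e^U+[x_i-o]^{2\alpha}\big),$$
and the claim follows. ∎

To control $E(t)$ we use the quadratic form of the Witten Laplacian on one-forms,
$$Q(Y)=\|\nabla Y\|^2+\int\nabla^2\Phi_1(Y,Y)\,d\mu.$$
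Conjugating this operator with weights is a classical device for static correlations [HS]; see [Ju] for point processes. We need no spectral gap. We use only that $Q\ge0$ on *all* fields, whatever the sign of $\nabla^2\Phi_1$.

**Lemma 3.3.** *Let $t>0$, let $\psi_1,\dots,\psi_N$ be Lipschitz on $\mathbb T^N$, and put $Y=(\psi_i\nabla_iu_t)_i$. Then both $\|\nabla^*Y\|^2$ and $Q(Y)$ are at most*
$$-\int\sum_i\psi_i^2\,\nabla_iu_t\cdot\nabla_iL_0u_t\,d\mu+\int\sum_i\Big(|\nabla\psi_i|^2+\sum_{j\ne i}(\psi_i-\psi_j)^2|\nabla^2\phi_\ell(x_i-x_j)|\Big)|\nabla_iu_t|^2\,d\mu. \tag{3.3}$$

*Proof.* Suppose first that the $\psi_i$ have compact support in $\Omega$. Integration by parts gives
$$\|\nabla^*Y\|^2=\int\big(\operatorname{tr}(\nabla Y\,\nabla Y)+\nabla^2\Phi_1(Y,Y)\big)d\mu\le Q(Y).$$

Put $J=\nabla u_t$, and let $H_{ij}$ be the blocks of $\nabla^2\Phi_1$. Multiply the identity $\nabla L_0u_t=L_0J-\nabla^2\Phi_1J$ by $(\psi_i^2J_i)_i$ and integrate. Use
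$$\nabla(\psi_i^2J_i):\nabla J_i=|\nabla Y_i|^2-|\nabla\psi_i|^2|J_i|^2,$$
$$\sum_{i,j}\psi_i^2J_i\cdot H_{ij}J_j=\nabla^2\Phi_1(Y,Y)+\tfrac12\sum_{i,j}(\psi_i-\psi_j)^2J_i\cdot H_{ij}J_j.$$
Since $H_{ij}=-\nabla^2\phi_\ell(x_i-x_j)$ for $i\ne j$, this bounds $Q(Y)$ by (3.3).

In general, apply this to $\chi_n\psi_i$. At fixed $N$ we have $|\nabla U|^2+\sum_iZ_i\le C_Ne^U$. By Lemma 3.2, the right side and the Hessian term in $Q$ converge as $n\to\infty$. Fatou's lemma finishes the proof. ∎

**Theorem 3.4.** *Let*
$$I_g(t)=|||g|||^2+\int_0^t\log^b(2+s)\,\|\nabla T_s^0g\|^2\,ds.$$
*Then*
$$E(t)+\int_0^t\|\nabla^2u_s\|^2\,ds\le C\,I_g(t).$$

*Proof.* Take $\psi_i=[x_i-o]^\alpha$. Then $|\nabla\psi_i|^2\le2$ and $|\psi_i-\psi_j|\le|x_i-x_j|^\alpha$. The expression (3.3) is nonnegative, and its first term is $-E'(t)/2$. Hence $E'\le C\mathcal Z$.

Lemma 3.2 with $K=3\log(2+t)$ gives
$$\mathcal Z(t)\le C\log^b(2+t)\|\nabla u_t\|^2+\frac{C}{(2+t)^2}\Big(E(t)+|||g|||^2+\|L_0u_t\|^2\Big).$$
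The coefficient of $E$ is integrable on $[0,\infty)$. Gronwall's lemma and (3.1) therefore give $E(t)+\int_0^t\mathcal Z\le CI_g(t)$.

Finally, Lemma 3.3 with $\psi_i=1$ gives $\|\nabla^2u_t\|^2\le\|L_0u_t\|^2+2\mathcal Z(t)$. ∎

Since $\|\nabla u_s\|$ is nonincreasing, we also have $I_g(t+1)\le CI_g(t)$.

## 4 Semigroup convergence and convergence in law

**Theorem 4.1.** *For every observable $g$, every $\varepsilon\in(0,1]$ and every $t\ge0$,*
$$\|T_t^\varepsilon g-T_t^0g\|^2+|m_g^\varepsilon(t)-m_g^0(t)|\le C\varepsilon^2I_g(t).$$
*If $a=0$, then $I_g(t)\le C|||g|||^2\log^b(2+t)$. If $g=e\cdot x_1$ with $|e|=1$ and $o=x_1$, then $I_g(t)\le C(1+t)\log^b(2+t)$.*

For $a=0$ we have $m_g^\varepsilon(t)=2\|g\|^2-2(g,T_t^\varepsilon g)$. The second term therefore measures the error in the time correlation function.

*Proof.* The bounds on $I_g$ follow from $\int_0^\infty\|\nabla u_s\|^2ds\le\|g\|^2/2$ in the first case, and from $\|\nabla u_s\|\le1$ in the second.

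**1st part: the semigroups.** We use the correctors $\Psi_\pm u=u\pm\varepsilon v\cdot\nabla u$; compare [RXZ, GN]. Direct computation gives
$$L_\varepsilon\Psi_+u=L_\varepsilon^*\Psi_-u=L_0u+Ru,\qquad Ru=\nabla_v^*(\nabla^2u\,v).$$
Put
$$\hat u_s=u_{s+\varepsilon^2},\qquad w_s=T_s^\varepsilon g-\Psi_+\hat u_s,\qquad r_s^\pm=R\hat u_s\mp\varepsilon v\cdot\nabla L_0\hat u_s.$$
By Lemmas 2.4 and 3.3, $w_s\in D(L_\varepsilon)$ and $\partial_sw_s=L_\varepsilon w_s+r_s^+$.

Integration by parts in $v$ and the Poincaré inequality for $\pi$ give
$$|(r_s^\pm,f)|\le C\lambda_s\|\nabla_vf\|,\qquad \lambda_s=\|\nabla^2\hat u_s\|+\varepsilon\|\nabla L_0\hat u_s\|. \tag{4.1}$$
By Theorem 3.4 and (3.1), $\int_0^t\lambda_s^2\,ds\le CI_g(t)$. By (3.1) again,
$$\|\Psi_\pm\hat u_s-u_s\|\le C\varepsilon\|\nabla g\|. \tag{4.2}$$
In particular $\|w_0\|\le C\varepsilon\|\nabla g\|$. The energy identity of Lemma 2.4 and Young's inequality now yield
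$$\|w_t\|^2+\varepsilon^{-2}\int_0^t\|\nabla_vw_s\|^2ds\le C\varepsilon^2I_g(t). \tag{4.3}$$
Together with (4.2), this proves the first estimate.

**2nd part: the correlations.** Since $g(X_t)-g(X_0)=\int_0^t(L_\varepsilon g)_s\,ds$,
$$m_g^\varepsilon(t)=2\int_0^t(L_\varepsilon g,T_s^\varepsilon g-g)\,ds=2\int_0^t(\nabla g,\nabla\hat u_s)\,ds+2\int_0^t(L_\varepsilon g,w_s)\,ds.$$
By (3.2), the first term on the right differs from $m_g^0(t)$ by at most $2\varepsilon^2\|\nabla g\|^2$.

For the second, let $q_s=\Psi_-\hat u_{t-s}-g$. This function is periodic and satisfies $(\partial_s+L_\varepsilon^*)q_s=r^-_{t-s}+L_\varepsilon g$. Hence
$$\int_0^t(L_\varepsilon g,w_s)\,ds=(w_t,q_t)-(w_0,q_0)-\int_0^t(w_s,r^-_{t-s})\,ds-\int_0^t(r_s^+,q_s)\,ds.$$
The first and third terms are at most $C\varepsilon^2I_g(t)$ in absolute value, by (4.1)–(4.3). The second is
$$(w_0,q_0)=\int_0^{\varepsilon^2}(\nabla u_s,\nabla\hat u_t-\nabla g)\,ds+\varepsilon^2\sigma^2(\nabla\hat u_0,\nabla\hat u_t)=O(\varepsilon^2\|\nabla g\|^2).$$
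Finally, $R\hat u_s$ is even in $v$ and has zero $\pi$-mean, so
$$(r_s^+,q_s)=-\varepsilon^2\sigma^2(L_0\hat u_s,L_0\hat u_{t-s}).$$
By (3.1), its integral is $O(\varepsilon^2\|\nabla g\|^2)$. ∎

**Remark 4.2.** Both powers of $\varepsilon$ are optimal. Fix the system and $0\ne g\in C_c^\infty(\Omega)$, and take $t=\delta\varepsilon^2$ with $\delta$ small. Then $\|L_\varepsilon g\|$ is of order $\varepsilon^{-1}$ and $\|L_\varepsilon^2g\|=O(\varepsilon^{-3})$. Hence $\|T_t^\varepsilon g-g\|$ is of order $\delta\varepsilon$, whereas $\|T_t^0g-g\|=O(\varepsilon^2)$. Similarly $m_g^\varepsilon(t)=O(\delta^2\varepsilon^2)$, whereas $m_g^0(t)\sim2\delta\varepsilon^2\|\nabla g\|^2$.

Convergence in law now holds with no relation between the friction and the number of particles.

**Corollary 4.3.** *Consider any sequence of systems $(N_k,\ell_k)$, and let $\varepsilon_k\to0$. Let $g_k$ be $\mathbb R^n$-valued observables with $a=0$ and $\sup_k(|||g_k|||+\|\nabla g_k\|_4)<\infty$. Start (1.1) from densities $h_k$ with respect to $\mu\otimes\pi$ that are bounded in $L^2$. Start (1.2) from their position marginals.*

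*Then the Prokhorov distance between the two laws of $(g_k(X_t))_{t\ge0}$ on $C([0,\infty),\mathbb R^n)$ tends to zero.*

*Proof.* In equilibrium both families are tight, by Lemma 2.6. The Cauchy–Schwarz inequality transfers tightness to the densities $h_k$.

For $F_j\in C_c^\infty(\mathbb R^n)$, the expectation of $\prod_jF_j(g_k(X_{t_j}))$ is
$$\Big(h_k,\ T^{\varepsilon_k}_{t_1}\big(F_1(g_k)\,T^{\varepsilon_k}_{t_2-t_1}(F_2(g_k)\cdots)\big)\Big).$$
Replace $T^{\varepsilon_k}$ by $T^0$ one factor at a time, starting with the innermost. By Theorem 3.4 and $L^\infty$-contractivity, the function on which the replaced semigroup acts has bounded norm $|||\cdot|||$. Each replacement therefore costs $O(\varepsilon_k)$, by Theorem 4.1. Thus the two families have the same limit along every subsequence on which both converge. ∎

## 5 Positivity of the self-diffusion coefficient

From now on $d\ge2$. Fix a unit vector $e\in\mathbb R^d$ and identify it with the constant field $(e,0,\dots,0)$. Write
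$$m^\varepsilon=m^\varepsilon_{e\cdot x_1},\qquad D^\varepsilon(t)=\frac{m^\varepsilon(t)}{2t}.$$
The next lemma is a finite-time form of the variational principle for nonreversible processes; compare [KLO].

**Lemma 5.1.** *For every Lipschitz field $J$ and all $\varepsilon,t>0$,*
$$(e,J)\le\sqrt{D^\varepsilon(t)}\,\big(\|J\|+C\varepsilon\|\nabla J\|\big)+\frac{C\varepsilon}{\sqrt t}\|J\|+\sqrt t\,\|\nabla^*J\|.$$

*Proof.* By cutoff and mollification we may assume $J\in C_c^\infty(\Omega)$. For $f=\varepsilon v\cdot J$ we have
$$Af=\nabla_v^*\big(\nabla_x(v\cdot J)\big)-\nabla^*J.$$
By the Poincaré inequality we can solve $Sf'=\nabla_v^*(\nabla_x(v\cdot J))$. Testing with $f'$ gives
$$\varepsilon^{-1}\|\nabla_vf'\|\le\varepsilon\sigma\|\nabla J\|.$$
The function $f'$ is a finite sum of derivatives of $J$ times functions of $v$. Approximating the latter by $C_c^\infty$ functions in the graph norm of $S$ justifies (2.3) for $f'$.

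From $Af=Sf'-\nabla^*J$ we obtain
$$M^{f-f'}=\hat M^{f+f'}+\mathcal E,\qquad \mathcal E=2(f_t-f_0)+2\int_0^t\nabla^*J(X_s)\,ds.$$
Here $\|\mathcal E\|_{L^2}\le C\varepsilon\|J\|+2t\|\nabla^*J\|$.

Let $\Delta$ be the displacement of particle $1$ in direction $e$. By (2.4), $\Delta=(M^h+\hat M^h)/2$ with $h=\varepsilon e\cdot v_1$. Hence (2.3) gives
$$\mathbb E[\Delta M^{f-f'}]=\tfrac12\mathbb E[M^hM^{f-f'}]+\tfrac12\mathbb E[\hat M^h\hat M^{f+f'}]+\tfrac12\mathbb E[\hat M^h\mathcal E]=2t(e,J)+\tfrac12\mathbb E[\hat M^h\mathcal E].$$
Apply the Cauchy–Schwarz inequality and divide by $2t$. ∎

We now construct a divergence-free field that carries particle $1$ around all the others. The use of percolation for this purpose goes back to [Os]. Inertia adds the requirement that the field be differentiable in every particle.

**Proposition 5.2.** *There is a Lipschitz field $J^e$ with*
$$\nabla^*J^e=0,\qquad (e,J^e)\ge c,\qquad \|J^e\|_4+\|\nabla J^e\|\le C.$$

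*Proof.* **1st part: chains of close particles.** For $r_0\in(0,1/4)$ and $y_0=y$, let
$$\Xi(y)=\max\Big\{8r_0n-\sum_{i=1}^n|y_i-y_{i-1}|:\ n\ge0,\ y_1,\dots,y_n\in\gamma\text{ distinct}\Big\}.$$
By the Ruelle bound, we can fix $r_0$ so small that
$$\mathbb E_\nu e^{\Xi(y)/r_0}\le\sum_{n\ge0}\Big(C_Re^8\int_{\mathbb R^d}e^{-|x|/r_0}dx\Big)^n\le2. \tag{5.1}$$
The function $\Xi$ is $1$-Lipschitz in $y$ and $2$-Lipschitz in each particle. Hence $\Xi^*=\max_y\Xi(y)$ satisfies
$$\nu(\Xi^*\ge\ell/400)\le C\ell^de^{-c\ell}.$$

Extend $\gamma$ periodically to $\mathbb R^d$. For a rectifiable path $\omega:[0,1]\to\mathbb R^d$, let $|\omega|_\gamma$ be the length of its part outside the balls $B(x,2r_0)$, $x\in\gamma$.

Suppose that $\omega$ starts at $y$ and stays in $\bar B(y,\ell/4)$. Follow it, skipping from the first entrance into a ball to the last exit from that ball. The centres $y_1,\dots,y_n$ obtained in this way are distinct on $\mathbb T$, and
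$$\sum_{i=1}^n|y_i-y_{i-1}|+|\omega(1)-y_n|\le|\omega|_\gamma+4r_0n.$$
The definition of $\Xi$ then gives $4r_0n\le|\omega|_\gamma+\Xi(y)$. Therefore
$$|\omega(1)-y|\le2|\omega|_\gamma+\Xi(y). \tag{5.2}$$

**2nd part: a map that collapses the balls.** On $\{\Xi^*<\ell/100\}$ define
$$\theta_j(y)=\inf\big\{e_j\cdot\omega(1)+3|\omega|_\gamma:\ \omega(0)=y\big\},\qquad j=1,\dots,d.$$
Only paths that do at least as well as the constant path matter.

Such a path cannot leave $B(y,\ell/4)$. To see this, cut it each time it reaches distance $\ell/4$ from the previous cut. By (5.2), each complete piece increases the cost by at least $\ell/10$. The last piece decreases it by at most $\ell/100$.

By (5.2) again, the relevant paths have $|\omega|_\gamma\le\Xi(y)$ and stay in $\bar B(y,3\Xi(y))$. It follows that:

- $\theta_j$ is $3$-Lipschitz and is constant on each ball $B(x,2r_0)$.
- $\theta_j(y)-e_j\cdot y$ is periodic and bounded in absolute value by $\Xi(y)$.
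- $\theta_j(y)$ is locally independent of the particles outside $B(y,3\Xi(y)+1)$.
- $\theta_j(y)$ is locally $6$-Lipschitz in each particle. Indeed, if a ball moves by $\delta$, a path can be rerouted through it with at most $2\delta$ of additional outside length.

Let $\Theta$ be the convolution of $\theta=(\theta_1,\dots,\theta_d)$ in $y$ with a mollifier supported in $B(0,r_0)$. Then $D\Theta$ and $D^2\Theta$ are bounded, and $D\Theta=0$ within distance $r_0$ of $\gamma$. By (5.1) and the Ruelle bound, every moment of $\sum_{i\ge2}|\nabla_iD\Theta(y)|^2$ on $\{\Xi^*<\ell/100\}$ is bounded uniformly in $N$.

**3rd part: the field.** Let $\operatorname{adj}$ denote the adjugate matrix. Set $J^e_i=0$ for $i\ge2$, and
$$J_1^e=\chi(400\,\Xi^*/\ell)\;e^{W(x_1)}\,\operatorname{adj}D\Theta(x_1)\,e.$$
The columns of $\operatorname{adj}D\Theta$ are divergence-free, by Piola's identity. The cutoff does not depend on $x_1$. Thus $\nabla^*J^e=0$, by (2.2).

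Since $\Theta(y)-y$ is periodic, $\operatorname{adj}D\Theta$ has spatial mean $I$. Hence
$$(e,J^e)=z^{-1}\mathbb E_\nu\chi(400\,\Xi^*/\ell)\ge c.$$

Because $d\ge2$, the field vanishes when $\operatorname{dist}(x_1,\gamma)<r_0$. On the complement, $e^{W}$ and $|\nabla W|$ have bounded moments of all orders, by (2.1). The gradient of the cutoff is at most $C\sqrt N/\ell$ and is supported on an event of probability at most $C\ell^de^{-c\ell}$. Hölder's inequality gives the norm bounds. ∎

**Theorem 5.3.** *Let $d\ge2$. For all $\varepsilon\ge0$ and all $t>0$ with $t\ge C\varepsilon^2$,*
$$\frac c{1+\varepsilon^2}\le D^\varepsilon(t)\le1.$$

*Proof.* The upper bound is Lemma 2.6. For $\varepsilon>0$, the lower bound is Lemma 5.1 with $J=J^e$. For $\varepsilon=0$ it follows by Theorem 4.1. ∎

## 6 Divergence-free fields in infinite volume

We now show that divergence-free fields with $\|\nabla J\|<\infty$ carry the *whole* overdamped diffusivity.

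Consider systems $(N_k,\ell_k)$ with $\ell_k\to\infty$, and regard $\gamma$ as a periodic subset of $\mathbb R^d$. A function of $\gamma$ is *local* if it depends only on the points in a bounded set.

**Definition 6.1.** The sequence is *convergent* if both of the following hold.

1. There is a point process $\nu$ on $\mathbb R^d$ with $\nu_k(F)\to\nu(F)$ for all bounded measurable local $F$.
2. The limit $m^0(t)=\lim_km^0_k(t)$ exists for every $t$.

Every sequence has a convergent subsequence. For (1) use the Ruelle bound and weak-$*$ compactness of the local densities. For (2) use (3.2) and the Arzelà–Ascoli theorem.

Fix a convergent sequence. By concavity and Theorem 5.3, the overdamped self-diffusion coefficient exists and is positive:
$$D=\lim_{t\to\infty}\frac{m^0(t)}{2t}\in[c,1].$$

From here on $\nu$ denotes the limit, $\mathbb E$ its expectation, and $W(y)=\sum_{x\in\gamma}\phi(y-x)$. The measure $\nu$ is translation invariant and satisfies the Ruelle bound. It need not be ergodic.

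It also satisfies the canonical Gibbs equations. For an open ball $\Lambda$, given $\gamma\setminus\Lambda$ and $n=\#(\gamma\cap\Lambda)$, the points in $\Lambda$ have the Boltzmann distribution. This passes to the limit because the interaction of $\Lambda$ with distant points is small in probability, uniformly in $k$.

Adding a tagged point $y\in\Lambda$ gives the *fibre* of distinct points $(y,x_1,\dots,x_n)\in\Lambda^{n+1}$. It is connected. It carries the smooth density $e^{-H}$, where $H$ is the energy of these points, including their interaction with $\gamma\setminus\Lambda$. A function of $(y,\gamma)$ is *weakly differentiable* if it is in $H^1_{loc}$ on almost every fibre, for every $\Lambda$.

A function or field of $(y,\gamma)$ is *stationary* if it is covariant under joint translations. Let $\mathcal H$ be the Hilbert space of stationary fields $J=(J_0,(J_x)_{x\in\gamma})$, where $J_0$ is the component of the tagged point. Its norm is
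$$\|J\|^2=z^{-1}\mathbb E\big[e^{-W(0)}|J(0,\gamma)|^2\big],\qquad z=\mathbb Ee^{-W(0)}.$$
We use the same norm for stationary functions.

A field is *local* if $J(0,\gamma)$ is bounded, is local in $\gamma$, and has no components outside a bounded set. Local fields are dense in $\mathcal H$, and they make sense in the $k$-th system for large $k$.

As in [GN], we use convergence in the sense of Kuwae and Shioya [KS].

- $J_k\to J$ *strongly* if for each $\delta>0$ there is a local $J'$ with $\|J-J'\|<\delta$ and $\limsup_k\|J_k-J'\|<\delta$. This implies convergence of norms and scalar products.
- $J_k\to J$ *weakly* if the norms are bounded and $(J_k,J')\to(J,J')$ for all local $J'$. Bounded sequences have weakly convergent subsequences, and the norm is weakly lower semicontinuous.

Strong convergence holds whenever the fields are bounded in $L^4$ and are approximated in probability by common local fields, uniformly for large $k$.

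This criterion applies to the fields of Proposition 5.2. Indeed, the tails of $W$ are small, and by (5.1) the paths defining $\Theta$ can be confined to a large fixed ball with high probability. Their limit, again called $J^e$, is given by the same formula without the cutoff.

Let $\mathcal V\subset\mathcal H$ be the linear space of strong limits of Lipschitz fields $J_k$ such that
$$\sup_k\|\nabla J_k\|<\infty,\qquad \|\nabla^*J_k\|\to0.$$

The next proposition adapts the classical fact that closed stationary fields of mean zero are limits of gradients [JKO].

**Proposition 6.2.** *If $\xi\in\mathcal H$ is orthogonal to $\mathcal V$, then $\xi$ is a limit in $\mathcal H$ of gradients of bounded, stationary, weakly differentiable functions.*

*Proof.* Let $\eta$ be a smooth even probability density supported in the unit ball, and put $\eta_r=r^{-d}\eta(\cdot/r)$. A *cylinder function* is a $C_b^\infty$ function of finitely many sums $\sum_xf(x)$ with $f\in C_c^\infty$.

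**1st part: $\xi$ has a primitive.** Fix $\Lambda$ and $n$. Let $j$ be a smooth vector field with compact support in the fibre, equivariant in $x_1,\dots,x_n$, with $\operatorname{div}j=0$. Let $G$ be a cylinder function of $\gamma\setminus\Lambda$ that vanishes when $\gamma\setminus\Lambda$ meets a fixed neighbourhood of $\bar\Lambda$. Put
$$J'=1_{\{\#(\gamma\cap\Lambda)=n\}}\,G\,e^H j,\qquad J(y,\gamma)=\int J'(y+a,\gamma+a)\,da.$$

In the $k$-th system the same formula, with $\phi_\ell$ in place of $\phi$, defines a Lipschitz field with $\nabla^*J=0$. By (2.1), its $L^4$ and $H^1$ norms are bounded in $k$. The criterion above gives $J\in\mathcal V$.

By stationarity and the Gibbs equations, $(\xi,J)=0$ for all such $G$ implies that $\int\xi\cdot j\,dy\,dx_1\cdots dx_n=0$ on almost every fibre. Take a countable dense family of $j$. Since $\xi$ is equivariant, the equivariance of $j$ can be dropped. By de Rham's theorem, $\xi$ is the gradient of an $H^1_{loc}$ function on almost every fibre.

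In particular $\xi_0(\cdot,\gamma)$ has a primitive $P$ on $\mathbb R^d\setminus\gamma$, unique up to a constant. The function $c(y,y',\gamma)=P(y)-P(y')$ is therefore well defined and stationary. It is a difference of two values of the fibre primitive, so
$$\nabla_yc=\xi_0(y,\gamma),\qquad \nabla_xc=\xi_x(y,\gamma)-\xi_x(y',\gamma)\quad(x\in\gamma). \tag{6.1}$$

**2nd part: the primitive is sublinear.** By (5.1), $|\Theta(y)-y|=O(\log|y|)$ almost surely. So $\Theta$ is a proper map of degree one. Define
$$\bar P(q)=\int P(y)\,\eta(\Theta(y)-q)\det D\Theta(y)\,dy.$$
The weight has integral one and compact support in $\mathbb R^d\setminus\gamma$. Hence $P-\bar P$ is finite and stationary. Piola's identity gives
$$\partial_j\bar P(q)=\int\eta(\Theta(y)-q)\;\xi_0(y)\cdot\operatorname{adj}D\Theta(y)\,e_j\,dy.$$
This field is stationary. It is integrable by the Cauchy–Schwarz inequality and (2.1). For bounded translation invariant $G$, stationarity gives
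$$\mathbb E[G\,\partial_j\bar P(0)]=z\,(\xi,GJ^{e_j}).$$

Let $\mathcal I$ be the invariant $\sigma$-field, and let $G=\mathbb E[G'\mid\mathcal I]$ for a cylinder function $G'$. The averages $G_r(y,\gamma)=\int\eta_r(a)G'(\gamma-y-a)\,da$ converge to $G$ in $L^q$ for every $q<\infty$. Their gradients are bounded in these spaces, and $|\nabla_yG_r|=O(1/r)$.

In the $k$-th system, $\nabla^*(G_rJ^{e_j})=-J^{e_j}_1\cdot\nabla_yG_r$. Letting $r=r_k\to\infty$ slowly shows that $GJ^{e_j}\in\mathcal V$. We conclude that $\mathbb E[\nabla\bar P(0)\mid\mathcal I]=0$.

By the ergodic theorem, almost surely $(\nabla\bar P)(r\,\cdot)$ is bounded in $L^1_{loc}$ and tends to zero in distributions as $r\to\infty$. By Rellich's theorem, $r^{-1}\bar P(r\,\cdot)$ tends to zero in $L^1_{loc}$ modulo constants. Since $P-\bar P$ and $c$ are stationary, for every $\delta>0$,
$$\mathbb E\int\eta_r(y')\,1_{\{|c(0,y')|\ge\delta r\}}\,dy'\longrightarrow0. \tag{6.2}$$

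**3rd part: approximation by gradients.** Let
$$w^-(x)=C[x]^{-d-4\alpha}\ge\phi_-(x),\qquad w^+(x)=C|x|^{-p}[x]^{p-d-4\alpha}\ge\phi_+(x).$$
Put $W^\pm(y)=\sum_{x\in\gamma}w^\pm(y-x)$. For $K\ge1$ define the stationary cutoff
$$\zeta=\chi(W^+/K)\;\chi\big((\eta_r*e^{W^-})/K\big).$$
By (2.1), $\nu(\zeta(0)\ne1)\to0$ as $K\to\infty$, uniformly in $r$.

Let $T$ be truncation to $[-\delta r,\delta r]$, and set
$$f(y,\gamma)=\int\eta_r(y'-y)\,\zeta(y')\,T(c(y,y',\gamma))\,dy'.$$
This function is bounded, stationary and weakly differentiable. By (6.1), its gradient at $y=0$ is $F_1-F_2+F_3-F_4$, where
$$F_1=\xi(0)\int\eta_r\,\zeta\,T'(c)\,dy',\qquad (F_2)_x=\int\eta_r\,\zeta\,T'(c)\,\xi_x(y')\,dy',$$
$$(F_3)_x=\int\eta_r\,T(c)\,\nabla_x\zeta\,dy',\qquad (F_4)_0=\int\nabla\eta_r\,\zeta\,T(c)\,dy'.$$
The other components of $F_2,F_3,F_4$ vanish.

We need one estimate. For a deterministic $h\ge0$, the Cauchy–Schwarz inequality and (2.1) give
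$$\mathbb E\Big[e^{-W(0)}\sum_{x\in\gamma}\Big(\int h(y)e^{W^-(y)}w^-(y-x)\,dy\Big)^2\Big]\le C\,\mathbb E\Big[e^{-W(0)}\int h^2e^{2W^-}W^-dy\Big]\le C\int h^2. \tag{6.3}$$

*The term $F_1$.* The scalar factor lies in $[0,1]$. By (6.2) and the integrability of $e^{-W}|\xi|^2$,
$$\limsup_{r\to\infty}\|F_1-\xi\|\le o_K(1),$$
where $o_K(1)\to0$ as $K\to\infty$, independently of $\delta$.

*The term $F_2$.* Write $\xi=\xi'+\xi''$ with $\xi'$ local. By (6.3) with $h=\eta_r$, the contribution of $\xi'$ is $O(r^{-d/2})$. By Jensen's inequality and stationarity, the squared norm of the contribution of $\xi''$ is at most
$$z^{-1}\mathbb E\big[\zeta(0)\,|\xi''(0)|^2\,(\eta_r*e^{-W})(0)\big]\le2Ke^{2K}\|\xi''\|^2.$$
Since $\|\xi''\|$ can be made arbitrarily small, $\|F_2\|\to0$ as $r\to\infty$.

*The term $F_3$.* We have $|\nabla w^-|\le Cw^-$. On $\{W^+(y')\le2K\}$ we also have $|\nabla w^+(y'-x)|\le C_Kw^-(y'-x)$ for all $x\in\gamma$. So (6.3) with $h=\eta_r+\eta_r*\eta_r$ gives, for $r\ge1$,
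$$\|F_3\|\le C_K\,\delta\,r^{1-d/2}\le C_K\delta.$$

*The term $F_4$.* Directly, $\|F_4\|\le C\delta$.

Let $r\to\infty$, then $\delta\to0$, then $K\to\infty$. ∎

**Proposition 6.3.** *If $f$ is bounded, stationary and weakly differentiable, with $\nabla f\in\mathcal H$, then $\|e+\nabla f\|^2\ge D$.*

*Proof.* Fix $\tau\ge1$. In the $k$-th system take $o=x_1$ and $u_\tau=T_\tau^0(e\cdot x_1)$. For $R\ge1$ put
$$Y_k=\big(\chi(|x_i-x_1|/R)\,\nabla_iu_\tau\big)_i,\qquad d_k=\tfrac12(m^0_k)'(\tau).$$
By (3.2), $(e,Y_k)=d_k$ and $\|Y_k\|^2\le d_k$. By concavity, $\liminf_kd_k\ge D$.

Lemma 3.3 and (3.1) give
$$\|\nabla^*Y_k\|^2\le\tau^{-1}+CR^{-2\alpha}\mathcal Z(\tau).$$
By Lemma 3.2 and Theorem 3.4, $\mathcal Z(\tau)$ is bounded uniformly in $k$. Fix $R$ so that the right side is at most $2/\tau$.

Along a subsequence, $Y_k\to Y$ and $\nabla^*Y_k\to h$ weakly, and $d_k\to d_*\ge D$. We claim that
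$$(\nabla f,Y)=(f,h). \tag{6.4}$$

Choose $\beta\in C_c^\infty(\mathbb R^d)$ with $\int\beta=1$. Choose a ball $\Lambda$ containing the $(2R+1)$-neighbourhood of its support. Let $F$ be a symmetric test function on a fibre, and let $G$ be as in the first part of the preceding proof.

Apply integration by parts in the $k$-th system to the integral over all translates of $1_{\{\#(\gamma\cap\Lambda)=n\}}G\,\beta(y)F$. Derivatives in particles outside $\Lambda$ do not contribute, because $Y_k$ has range $2R$. Passing to the limit gives, on almost every fibre,
$$\int\nabla(\beta F)\cdot Y\,e^{-H}=\int\beta F\,h\,e^{-H}.$$

This identity extends to $F=f$ by mollification and cutoffs. A cutoff for a particle near $\partial\Lambda$ produces no error, since the corresponding component of $\beta Y$ vanishes. Cutoffs near collisions have gradients tending to zero in $L^2(e^{-H})$, by $(\Phi_11)$, and $f$ is bounded.

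Now integrate over the fibres. The term containing $\nabla\beta$ vanishes by stationarity. This proves (6.4).

Consequently,
$$\|e+\nabla f\|\sqrt{d_*}\ge(e+\nabla f,Y)\ge d_*-\|f\|\sqrt{2/\tau}.$$
Since $d_*\ge D>0$, letting $\tau\to\infty$ proves the claim. ∎

## 7 Overdamped limit of the self-diffusion coefficient

**Theorem 7.1.** *Let $d\ge2$, and assume $(\Phi_11)$, $(\Phi_12)$ and $(\Phi_21)$. For every convergent sequence of systems,*
$$\lim_{\varepsilon\to0}\ \sup_{t\ge0}\ \limsup_{k\to\infty}\ \frac{|m_k^\varepsilon(t)-m^0(t)|}{1+t}=0. \tag{7.1}$$

*Moreover, for each $\varepsilon>0$ let $m^\varepsilon$ be any pointwise subsequential limit of $m_k^\varepsilon$. Let $\underline D^\varepsilon$ and $\overline D^\varepsilon$ be the lower and upper limits of $m^\varepsilon(t)/(2t)$ as $t\to\infty$. Then*
$$\frac c{1+\varepsilon^2}\le\underline D^\varepsilon\le\overline D^\varepsilon\le D,\qquad \lim_{\varepsilon\to0}\underline D^\varepsilon=D.$$

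*Proof.* **Upper bound.** Write $e\cdot x_1=u_\tau-\tilde u_\tau$ with $u_\tau=T^0_\tau(e\cdot x_1)$. By (3.1) and (3.2), $\|\tilde u_\tau\|^2\le\tau/2$ and $\|\nabla u_\tau\|^2\le D_k^0(2\tau)$. Lemma 2.6 gives, for all $\varepsilon$, $t$ and $k$,
$$\sqrt{D_k^\varepsilon(t)}\le\sqrt{D_k^0(2\tau)}+\sqrt{\tau/t}. \tag{7.2}$$
Letting $k$, then $t$, then $\tau$ tend to infinity yields $\overline D^\varepsilon\le D$.

**Lower bound.** Let $\Pi$ be the orthogonal projection of $\mathcal H$ onto the closure of $\mathcal V$. The field $\xi=\Pi e-e$ is orthogonal to $\mathcal V$. Propositions 6.2 and 6.3 give
$$\|\Pi e\|^2=\|e+\xi\|^2\ge D.$$
Hence, for every $\delta>0$, there is $J\in\mathcal V$ with $\|J\|=1$ and $(e,J)\ge\sqrt D-\delta$.

Apply Lemma 5.1 to fields $J_k$ approximating $J$ as in the definition of $\mathcal V$. Let $k\to\infty$ at fixed $t$. Then $\sqrt t\,\|\nabla^*J_k\|\to0$, and therefore
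$$\liminf_{k\to\infty}\sqrt{D_k^\varepsilon(t)}\ge\frac{\sqrt D-\delta-C\varepsilon}{1+C\varepsilon\sup_k\|\nabla J_k\|}\qquad\text{for all }t\ge1. \tag{7.3}$$
The right side does not depend on $t$.

**Conclusion.** By (7.2) and (7.3), for every $\delta>0$ there are $t_0$ and $\varepsilon_0$ such that
$$\limsup_k|D_k^\varepsilon(t)-D|\le\delta,\qquad \Big|\frac{m^0(t)}{2t}-D\Big|\le\delta\qquad(t\ge t_0,\ \varepsilon\le\varepsilon_0).$$
For $t\le t_0$, Theorem 4.1 bounds the quotient in (7.1) by $C\varepsilon^2\log^b(2+t_0)$ in the limit $k\to\infty$. This proves (7.1), and with it $\underline D^\varepsilon\to D$. The bound $\underline D^\varepsilon\ge c/(1+\varepsilon^2)$ follows from Theorem 5.3. ∎
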